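\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qhd}{\mathrm{dist}_{\mathrm{qh}}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Logarithmic regularity of $\SLE_4$ and $\SLE_8$]{The logarithmic regularity of $\SLE_4$ and $\SLE_8$\\ from the Loewner equation}
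\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Liouville quantum gravity and imaginary geometry, Kavvadias, Miller and Schoug proved that the $\SLE_4$ uniformizing map has modulus of continuity $(\log\delta^{-1})^{-1/3+o(1)}$, that $\SLE_4$ violates the Jones--Smirnov condition, and that the $\SLE_8$ trace has modulus of continuity $(\log\delta^{-1})^{-1/4+o(1)}$. We give short proofs of all three theorems from the forward Loewner equation, Koebe's theorems and one-dimensional Brownian motion. For $\kappa=4$ we also use the standard regularity and dimension of the trace. For $\kappa=8$ we assume nothing about the trace, and its existence is part of the conclusion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

\subsection{Overview}

Chordal $\SLE_\kappa$ in the upper half-plane $\h$ \cite{schramm} is the solution of
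\begin{equation}\label{eq:loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,
\end{equation}
where $W/\sqrt\kappa$ is a standard Brownian motion. The map $g_t$ sends a domain $\h_t\subseteq\h$ conformally onto $\h$. Rohde and Schramm \cite{rs} showed by derivative estimates that for $\kappa\ne8$ these domains are cut out by a H\"older continuous curve $\eta$, the trace, and that for $\kappa\ne4$ the maps $g_t^{-1}$ are H\"older continuous. At the two excluded values their estimates are critical. The existence of the $\SLE_8$ trace was obtained from the uniform spanning tree in \cite{lsw}, and later from imaginary geometry in \cite{am}.

Kavvadias, Miller and Schoug \cite{kms} found the modulus of continuity in both critical cases, settling a conjecture of Alvisio and Lawler \cite{al} for $\kappa=8$. Their proof uses conformal welding of quantum surfaces, including a new critical welding theorem, together with the mating of trees, moments of multiplicative chaos, and flow and level lines of the Gaussian free field.

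The closest work to ours is that of Yuan \cite{yuan}, who derived the upper bound for $\SLE_8$ from the forward Loewner flow and one non-elementary input. That input is \cite[Lemma~7.1]{kms}, which says that the curve fills a ball of radius $\epsilon^{1+o(1)}$ whenever it travels distance $\epsilon$, and which is proved by imaginary geometry. For the lower bound for $\SLE_8$ and for the results on $\SLE_4$ we know of no proof other than that of \cite{kms}.

Here we prove all of these results without the free field and without a ball-filling estimate.

\subsection{Main results}

The three theorems below are Theorems~1.1--1.3 of \cite{kms}. In the first two, $\D_L$ is the component to the left of an $\SLE_4$ from $-i$ to $i$ in the unit disk $\D$, and $\varphi\colon\D\to\D_L$ is the conformal map fixing $-i$, $-1$ and $i$.

\begin{theorem}\label{thm:four}
Fix $\zeta,\xi>0$. Almost surely there is $C<\infty$ such that
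\[
|\varphi(z)-\varphi(w)|\le C\Big(\log\Big(1+\frac1{|z-w|}\Big)\Big)^{-1/3+\zeta}
\quad\text{for all } z,w\in\D\setminus(B(-i,\xi)\cup B(i,\xi)).
\]
On the other hand, $|\varphi(z)-\varphi(w)|\,(\log|z-w|^{-1})^{1/3+\zeta}$ is a.s.\ unbounded over $z,w\in\D$ with $0<|z-w|<1$.
\end{theorem}

The quasihyperbolic distance $\qhd$ of a domain $D$ is given by the length element $|dz|/\dist(z,\partial D)$. For a Whitney square $Q$ of $D$, let $s(Q)$ be the diameter of the set of endpoints in $\partial D$ of the quasihyperbolic geodesics from a base point $z_0$ which meet $Q$. Jones and Smirnov \cite{js} showed that $\sum_Q s(Q)^2<\infty$ implies that $\partial D$ is conformally removable. They also observed that this condition can hold only if $\qhd(\cdot,z_0)\in L^1(D)$.

\begin{theorem}\label{thm:js}
Almost surely, $\int_{\D_L}\qhd(w,z_0)\,dw=\infty$ for every $z_0\in\D_L$. Hence $\D_L$ does not satisfy the Jones--Smirnov condition with quasihyperbolic geodesics.
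\end{theorem}

Our proof shows that $\qhd(\cdot,z_0)^a$ is not integrable for any $a>2/3$.

\begin{theorem}\label{thm:eight}
Let $\eta$ be the $\SLE_8$ trace in $\h$, parameterized as in~\eqref{eq:loewner}, and fix $\zeta,T>0$. Almost surely there is $C<\infty$ such that
\[
|\eta(s)-\eta(t)|\le C\Big(\log\Big(1+\frac1{|s-t|}\Big)\Big)^{-1/4+\zeta}
\quad\text{for all } s,t\in[0,T].
\]
On the other hand, $|\eta(s)-\eta(t)|\,(\log|s-t|^{-1})^{1/4+\zeta}$ is a.s.\ unbounded over $s,t\in[0,T]$ with $0<|s-t|<1$.
\end{theorem}

We construct the trace in the course of proving Theorem~\ref{thm:eight}. This gives a direct analytic proof of its continuity, as asked for in the introduction of \cite{rs}. (A proof by derivative estimates was announced in the preprint \cite{old}, which we have not been able to consult in full. The later paper \cite{jvl} describes the problem as open.)

\subsection{Outline and proof strategy}

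The explanation of the exponents is the one found in \cite{kms}. A curve of dimension $d$ visits about $\epsilon^{-d}$ places at scale $\epsilon$. At each of them harmonic measure is as small as $e^{-L}$ with probability about $L^{-1/2}$, the probability that a Brownian motion stays positive for time $L$. The extreme value is therefore $L=\epsilon^{-2d}$, and $2d$ equals $3$ for $\kappa=4$ and $4$ for $\kappa=8$. In \cite{kms} the Brownian motion is the radial part of a quantum wedge. We find it in the Loewner flow of a single point.

\emph{Upper bound for $\kappa=8$.} We have to sum the sizes of the Whitney squares along the hyperbolic geodesic of $\h_t$ from $\infty$ to the tip. Following Yuan \cite{yuan}, we run the flow from a grid of points and find that the $j$th square has size at most $j^{-1/4+o(1)}$. This bound is not summable, and it is here that ball filling was needed. We show instead that the geodesic meets only $O((\log\epsilon^{-1})^3)$ squares of size at least $\epsilon$. The key is to compare one local martingale at two grid points: the quadratic variation of the difference is controlled by their hyperbolic distance. This martingale is the harmonic conjugate of the one behind the coupling of $\SLE$ with the free field \cite{dub,she}. A similar count of visits along rays is used for branching random walks in \cite{ahs}.

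\emph{Upper bound for $\kappa=4$.} We cut the curve into steps of size $\epsilon$. The image under $g_t$ of the left side of a step is an interval. Its logarithmic length decreases no faster than the clock of a two-dimensional Bessel process, and a union bound finishes the proof.

\emph{Lower bounds.} One argument covers all three theorems. On each time interval $[k4^{-n},(k+1)4^{-n}]$ the driving function has a fresh chance to hide a ball. A covering argument shows that for infinitely many $n$ these chances have a large sum, so one of them is taken.

Section~\ref{sec:prelim} collects standard facts and lists what we quote about $\SLE$. Section~\ref{sec:main} contains the two main estimates. Theorem~\ref{thm:eight} is proved in Section~\ref{sec:eight}, and Theorems~\ref{thm:four} and~\ref{thm:js} in Section~\ref{sec:four}.

\subsection{Notation}

The letters $c,C$ denote positive finite constants which may change from line to line. In almost sure statements they may be random, as may the threshold in ``for all large $m$''. They never depend on the scale or the time under consideration. We write $(\CF_t)$ for the filtration of $W$ and $\dim$ for Hausdorff dimension.

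\section{Preliminaries}\label{sec:prelim}

\subsection{Brownian motion}

Let $\beta$ be a standard Brownian motion and $M$ a continuous local martingale, both started from $0$. The reflection principle and the exponential supermartingale give, for $x,L,\lambda>0$,
\begin{align}
\p\big[\,\beta\ge-x\text{ on }[0,L]\,\big]&\le x/\sqrt L,\label{eq:refl}\\
\p\big[\,M_t\ge\lambda\langle M\rangle_t+x\text{ for some }t\,\big]&\le e^{-2\lambda x}.\label{eq:exp}
\end{align}

\begin{lemma}\label{lem:bes}
There are $K\ge1$ and $c>0$ such that for all $L\ge1$ the event
\[
E_L=\Big\{-1\le\beta_u\le K+u/10\text{ for all }u\le L,\quad \int_0^Le^{-\beta_u}\,du\le K\Big\}
\]
has probability at least $c/\sqrt L$.
\end{lemma}

\begin{proof}
Weight the law of $1+\beta$ by $1+\beta_L$ on the event that it stays positive on $[0,L]$. The result is the law of a three-dimensional Bessel process $R$ started from $1$. Hence $\p[E_L]=\E[R_L^{-1}\one_{\{R-1\in E_L\}}]$. As $R$ is the norm of a Brownian motion in $\R^3$, both $\sup_u(R_u-u/10)$ and $\int_0^\infty e^{-R_u}du$ are a.s.\ finite, and $\E[R_L^2]=1+3L$. So for $K$ large, independently of $L$, we have $R-1\in E_L$ and $R_L\le K\sqrt L$ with probability at least $1/2$.
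\end{proof}

\subsection{The Loewner flow}

For $z\in\h$ let $\tau_z$ be the lifetime of~\eqref{eq:loewner}, so that $\h_t=\{z:\tau_z>t\}$. We set
\[
Z_t=X_t+iY_t=g_t-W_t,\qquad f_t=Z_t^{-1},\qquad \Upsilon_t=Y_t/|g_t'|,\qquad D_t(y)=y|f_t'(iy)|.
\]
Thus $D_t(y)=\Upsilon_t(f_t(iy))$. From~\eqref{eq:loewner},
\begin{equation}\label{eq:odes}
\partial_t\log Y_t=-\frac2{|Z_t|^2},\qquad
\partial_t\log g_t'=-\frac2{Z_t^2},\qquad
\partial_t\log\Upsilon_t=-\frac{4Y_t^2}{|Z_t|^4}.
\end{equation}
In particular $Y_t(z)$ and $\Upsilon_t(z)$ decrease from the initial value $\im z$, and $\partial_tY_t^2\ge-4$. It follows that $D_t(y)\le\sqrt5$ for $t,y\le1$. Also $f_t(w)$ is bounded over $t\le1$ and $|w|\le1$, since points with $|\re z|>1+\sup_{[0,1]}|W|$ keep $|X_t|>1$ until time $1$. Koebe's theorems give
\begin{gather}
\tfrac12\Upsilon_t(z)\le\dist(z,\partial\h_t)\le2\Upsilon_t(z),\label{eq:koebe}\\
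D_t(y)+\int_0^y|f_t'(iv)|\,dv\le C\sum_{j\ge n}D_t(e^{-j})\qquad\text{for }y\le e^{-n}.\label{eq:length}
\end{gather}
We also need a standard comparison between nearby times; compare \cite[Section~3]{jvl}.

\begin{lemma}\label{lem:dist}
There is an absolute constant $C_0$ with the following property. If $0\le t-s\le y^2$, $y\le v\le2y$ and $R=2+|W_t-W_s|/y$, then
\[
R^{-C_0}\le D_t(v)/D_s(y)\le R^{C_0}\qquad\text{and}\qquad|f_t(iv)-f_s(iy)|\le R^{C_0}D_s(y).
\]
\end{lemma}

\begin{proof}
Let $z=f_t(iv)$. On $[s,t]$ we have $y\le Y_r(z)\le3y$. So $|g_t(z)-g_s(z)|\le2y$ and $1\le\Upsilon_s(z)/\Upsilon_t(z)\le e^4$. Hence $|X_s(z)|\le Ry$, and $Z_s(z)$ is within hyperbolic distance $C\log R$ of $iy$. Now apply the distortion theorem to $f_s$.
\end{proof}

Fix $z\in\h$. As in \cite[Section~3]{rs}, use the time $u=\log(Y_0/Y_t)$ and define $J_u$ by $\sinh J_u=-X_t/Y_t$. Let $t(u)$ be the inverse time change. It\^o's formula and~\eqref{eq:odes} give, with $\beta$ a standard Brownian motion,
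\begin{gather}
dJ_u=(2-\kappa/4)\tanh J_u\,du+\sqrt{\kappa/2}\,d\beta_u,\label{eq:J}\\
\log\frac{\Upsilon_0}{\Upsilon_{t(u)}}=2\int_0^u\frac{dr}{\cosh^2J_r},\qquad
t(u)=\frac{Y_0^2}2\int_0^ue^{-2r}\cosh^2J_r\,dr.\label{eq:clocks}
\end{gather}
Since $J$ cannot explode, $u$ runs through $[0,\infty)$ and $t(\infty)=\tau_z$. For $\kappa=8$ we have $J=J_0+2\beta$. In that case, therefore, a.s.\ $\tau_z<\infty$ and $\Upsilon_t(z)\to0$ as $t\uparrow\tau_z$.

\subsection{The $\SLE$ trace}

By the deterministic result \cite[Theorem~4.1]{rs}, if $\eta(t)=\lim_{y\downarrow0}f_t(iy)$ exists for all $t$ and is continuous, then $\h_t$ is the unbounded component of $\h\setminus\eta([0,t])$. This is all that we quote for $\kappa=8$.

For $\kappa=4$ we use the following almost sure facts. None of them is special to the critical value: each has an analogue for every $\kappa\in(0,4]$.
\begin{enumerate}[(S1)]
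\item The trace is a simple curve, $\eta((0,\infty))\subseteq\h$, and $\eta(t)\to\infty$ \cite{rs}.
\item There is a deterministic $\alpha>0$ such that for each $T$ we have $D_t(y)\le Cy^\alpha$ and $|\eta(t)-\eta(s)|\le C|t-s|^\alpha$ for all $s,t\le T$ and $y\le1$ \cite[Theorem~1.1 and Proposition~4.2]{jvl}.
\item The curve $\eta|_{[0,T]}$ has finite $p$-variation for all $p>3/2$ and all $T$ (\cite{wer}, \cite[Theorem~5.2]{ft}).
\item $\dim\eta([0,1])=3/2$ (\cite{bef} and scaling).
\end{enumerate}
Note that $\pi^{-1}\arg Z_t(z)$ is the harmonic measure from $z$ of $\R_-$ and the left side of $\eta([0,t])$. By (S1), a point $z\notin\eta$ therefore lies to the left of $\eta$ if and only if $X_t(z)/Y_t(z)\to-\infty$.

\section{Main estimates}\label{sec:main}

\subsection{Upper bound}\label{subsec:upper}

In this subsection $\kappa=8$, and $q\in(4,5)$ is fixed. Let
\[
I_m(t)=\{j\in\N:D_t(e^{-j})\ge8e^{-m}\}.
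\]

\begin{proposition}\label{prop:upper}
Almost surely, for all large $m\in\N$ and all $t\in[0,1]$,
\[
I_m(t)\subseteq[1,e^{qm}]\qquad\text{and}\qquad\#I_m(t)\le Cm^3.
\]
\end{proposition}

The first assertion is contained in \cite{yuan}. The second takes the place of ball filling. For $z,w\in\h_t$ we write
\[
\ell_t(z)=\log\frac1{Y_t(z)},\qquad
\Theta_t(z)=\log\frac{|Z_t(z)|}{Y_t(z)}\ge0,\qquad
\rho_t(z,w)=\log\frac{|Z_t(z)-\overline{Z_t(w)}|^2}{Y_t(z)Y_t(w)}\ge0.
\]
Up to a bounded error, $\rho_t$ is the hyperbolic distance in $\h_t$. Since $\kappa=8$, It\^o's formula gives $d\log(Z_t/g_t')=-dW_t/Z_t$. Taking real parts, we see that
\[
N_t(z)=\log\Upsilon_t(z)+\Theta_t(z)
\]
is a local martingale on $[0,\tau_z)$. By~\eqref{eq:odes},
\begin{equation}\label{eq:bracket}
\langle N(z)\rangle_t=8\int_0^t\frac{X_r^2}{|Z_r|^4}\,dr=4\ell_t(z)+2\log\Upsilon_t(z)+2\log\im z.
\end{equation}
For two points, $\partial_t\log(Z_t(z)-\overline{Z_t(w)})=-2/(Z_t(z)\overline{Z_t(w)})$. Together with~\eqref{eq:odes} this gives $\partial_t\rho_t(z,w)=2|Z_t(z)^{-1}-Z_t(w)^{-1}|^2$, and so
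\begin{equation}\label{eq:two}
\langle N(z)-N(w)\rangle_t=8\int_0^t\Big(\re\Big(\frac1{Z_r(z)}-\frac1{Z_r(w)}\Big)\Big)^2dr\le4\rho_t(z,w).
\end{equation}

Let $G_m=\{z\in e^{-m}\Z^2\cap\h:|z|\le m\}$, a set of at most $Cm^2e^{2m}$ points. We call $z\in G_m$ \emph{alive} at time $t$ if $t<\tau_z$ and $\Upsilon_t(z)\ge e^{-m}$. A point which is alive was also alive at all earlier times.

\begin{lemma}\label{lem:grid}
Almost surely, the following hold for all large $m$ and all $z,w\in G_m$.
\begin{enumerate}[(i)]
\item $\ell_t(z)\le e^{qm}/2$ whenever $z$ is alive.
\item $\Theta_t(z)\le\Theta_t(w)+\frac12\rho_t(z,w)+24m$ whenever $z$ and $w$ are both alive.
\item The values taken by $\ell_t(z)$ while $z$ is alive and $\Theta_t(z)\le70m$ can be covered by $Cm$ intervals of length $Cm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N_t(z)=N_0(z)+\beta_{\langle N(z)\rangle_t}$ for a Brownian motion $\beta$. We have $|N_0(z)|=\big|\log|z|\big|\le m$. If $z$ is alive at time $t$, then $|\log\Upsilon_t(z)|\le m$, and therefore
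\begin{equation}\label{eq:alive}
\beta\ge-2m\text{ on }[0,\langle N(z)\rangle_t],\qquad
|N_t(z)-\Theta_t(z)|\le m,\qquad
|\langle N(z)\rangle_t-4\ell_t(z)|\le4m.
\end{equation}

(i) By~\eqref{eq:refl}, outside an event of probability $2me^{-qm/2}$ the process $\beta$ drops below $-2m$ before time $e^{qm}$. Then $\ell_t(z)\le e^{qm}/4+m$ while $z$ is alive.

(ii) Apply~\eqref{eq:exp} with $\lambda=1/8$ and $x=20m$, and use~\eqref{eq:two}. Outside an event of probability $e^{-5m}$ we get $N_t(z)-N_t(w)\le\frac12\rho_t(z,w)+22m$ for all $t<\tau_z\wedge\tau_w$. Now use~\eqref{eq:alive}.

(iii) At the times in question, $\beta_{\langle N(z)\rangle_t}\le72m$. Let $u_1=0$, and let $u_{i+1}$ be the first time $u\ge u_i+m^2$ at which $\beta_u\le72m$. Given its past up to $u_i$, the process $\beta$ drops below $-2m$ during $[u_i,u_i+m^2]$ with probability at least an absolute constant $c>0$. Outside an event of probability $e^{-3m}$, this happens for some $i\le k=\lceil3m/c\rceil$. The values of $\langle N(z)\rangle_t$ in question then lie in $\bigcup_{i\le k}[u_i,u_i+m^2]$, and~\eqref{eq:alive} transfers this to $\ell_t(z)$.

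The exceptional probabilities are summable over $m$ and over $z\in G_m$, or over pairs in the case of (ii). The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The argument is deterministic given Lemma~\ref{lem:grid}. Take $m$ large and $t\le1$. For $j\in I_m(t)$ let $z_j$ be a point of $e^{-m}\Z^2$ nearest to $f_t(ie^{-j})$. The distance between them is less than $D_t(e^{-j})/8$. By the Koebe $1/4$ theorem and~\eqref{eq:koebe},
\[
|Z_t(z_j)-ie^{-j}|\le e^{-j}/2\qquad\text{and}\qquad\Upsilon_t(z_j)\ge e^{-m}.
\]
The points $f_t(ie^{-j})$ are bounded, so $z_j$ belongs to $G_m$ and is alive at time $t$. By (i), $j\le\ell_t(z_j)+1\le e^{qm}$. This is the first assertion.

Suppose that $I_m(t)$ is non-empty. Let $n$ be its largest element and put $z=z_n$. Fix $j\in I_m(t)$ with $m\le j<n$, and put $w=z_j$ and $v=e^{-j}$. Since $|Z_0(z)|\ge v>|Z_t(z)|$, there is a last time $s<t$ at which $|Z_s(z)|=v$. We claim that $\Theta_s(z)\le70m$.

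For $r\in[s,t]$ we have $|Z_r(z)|\le v\le2Y_r(w)\le2|Z_r(w)|$. Hence
\[
|\partial_r(Z_r(w)-Z_r(z))|\le\frac6{|Z_r(z)|}\le\frac{6v}{|Z_r(z)|^2}=3v\,\partial_r\ell_r(z).
\]
Integrate over $[s,t]$, using $\ell_s(z)\ge0$ and (i). This gives $|Z_s(w)|\le4v+3v\ell_t(z)\le ve^{5m}$. Since also $Y_s(w)\ge v/2$, we obtain
\[
\Theta_s(w)\le5m+\log2,\qquad
\rho_s(z,w)\le\log\frac{(2ve^{5m})^2}{Y_s(z)\,v/2}=\Theta_s(z)+10m+\log8.
\]
Now (ii) reads $\Theta_s(z)\le\frac12\Theta_s(z)+34m+2$, which proves the claim.

As $\ell_s(z)=j+\Theta_s(z)$, the integer $j$ lies within $70m$ of one of the intervals given by (iii) for the point $z$. These intervals do not depend on $j$, so there are at most $Cm^3$ such $j$.
\end{proof}

\subsection{Lower bound}

In this subsection $\kappa\in\{4,8\}$, $d=1+\kappa/8$, and $p\in(0,d)$ is fixed. For $r,L>0$ we call a point $z\in\h$ \emph{$(r,L)$-hidden} in the following cases.
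\begin{itemize}
\item For $\kappa=4$: $\Upsilon_t(z)\ge r$ for all $t\ge0$, $X_t(z)/Y_t(z)\to-\infty$, and $Y_1(z)\le e^{-L}$.
\item For $\kappa=8$: $\tau_z\le1$, $\Upsilon_t(z)\to0$ as $t\uparrow\tau_z$, and $\Upsilon_s(z)\ge r$ for some $s\in[\tau_z-e^{-L},\tau_z)$.
\end{itemize}

\begin{proposition}\label{prop:lower}
Almost surely, for infinitely many $n$ there exist $r_n\in(0,\sqrt5]$ and a point $z_n$ which is $(cr_n,L_n)$-hidden, where $L_n=n^2r_n^{-2p}$. The points $z_n$ form a bounded set.
\end{proposition}

We first bound from below the probability of hiding one point.

\begin{lemma}\label{lem:trial}
There are $z_*\in\h\cap\D$ and $c>0$ such that for each $L\ge1$ there are events $E_L\in\CF_1$ and $F_L$ with
\[
\p[E_L]\ge c/\sqrt L,\qquad\p[F_L]\le2e^{-L/200},
\]
and such that $z_*$ is a.s.\ $(c,L)$-hidden on $E_L\setminus F_L$.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:bes}. Choose $z_*$ with $J_0=2K+1$ and with $Y_0$ small. Let $\beta$ be the Brownian motion in~\eqref{eq:J}, with its sign reversed if $\kappa=4$. Let $E_L$ be the event of Lemma~\ref{lem:bes}, and let $F_L$ be the event that $|\beta_u|>u/10$ for some $u\ge L$. The bound on $\p[F_L]$ is~\eqref{eq:exp} with $\lambda=1/20$ and $x=L/20$. The inequality
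\begin{equation}\label{eq:corridor}
|\beta_u|\le K+u/10
\end{equation}
holds for $u\le L$ on $E_L$, and for all $u$ on $E_L\setminus F_L$. We now use~\eqref{eq:clocks}, with constants that depend only on $K$.

Suppose that $\kappa=8$, so that $J=J_0+2\beta$. On $E_L$ we have $\cosh^{-2}J_u\le Ce^{-\beta_u}$ for $u\le L$, and so $\Upsilon_{t(L)}\ge cY_0$. Wherever~\eqref{eq:corridor} holds, $e^{-2u}\cosh^2J_u\le Ce^{-u}$. Hence $t(L)\le CY_0^2$ on $E_L$, and $t(\infty)-t(L)\le CY_0^2e^{-L}$ on $E_L\setminus F_L$.

Suppose that $\kappa=4$, so that $J_u=J_0+\int_0^u\tanh J_r\,dr-\sqrt2\beta_u$. Since $\tanh1>3/4$, a continuity argument shows that $J_u\ge1+u/2$ for as long as~\eqref{eq:corridor} holds. On $E_L\setminus F_L$ it follows that $J_u\to\infty$ and that $\Upsilon_t\ge cY_0$ for all $t$. Moreover $J_u\le J_0+u-\sqrt2\beta_u$. On $E_L$ this gives $e^{-2u}\cosh^2J_u\le Ce^{-\beta_u}$ for $u\le L$, and so $t(L)\le CY_0^2$.

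In both cases, for $Y_0$ small enough, $z_*$ is hidden on $E_L\setminus F_L$ and $t(L)\le1$ on $E_L$. As $E_L\in\CF_{t(L)}$, the latter also shows that $E_L\in\CF_1$.
\end{proof}

Next we show that there are many chances to apply Lemma~\ref{lem:trial}. For $0\le k<4^n$ let
\[
t_{n,k}=k4^{-n},\qquad D_{n,k}=D_{t_{n,k}}(2^{-n}),\qquad S_n=\sum_{k=0}^{4^n-1}D_{n,k}^p.
\]

\begin{lemma}\label{lem:count}
Almost surely, $S_n\ge n^2$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $\CA$ be the set of points $x$ for which there are $C_x<\infty$ and pairs $(t,v)$, with $t\le1$ and $v$ arbitrarily small, such that
\begin{equation}\label{eq:A}
|x-f_t(iv)|\le C_xD_t(v)\qquad\text{and}\qquad D_t(v)\le\exp\big(-(\log v^{-1})^{1/3}\big).
\end{equation}

\emph{Step 1. $\dim\CA\ge d$.} Suppose that $\kappa=4$, and fix $t\le1$ and $j_0\in\N$. By (S2), some $j\ge j_0$ maximizes $e^{\alpha j/2}D_t(e^{-j})$. Then $\sum_{i\ge j}D_t(e^{-i})\le CD_t(e^{-j})$. By~\eqref{eq:length} and (S2), the point $x=\eta(t)$ satisfies~\eqref{eq:A} with $v=e^{-j}$ if $j_0$ is large. So $\CA\supseteq\eta([0,1])$, and (S4) applies.

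Suppose that $\kappa=8$, and fix $x\in\h$. Write $N_t(x)=N_0(x)+\beta_{\langle N(x)\rangle_t}$ as in Section~\ref{subsec:upper}. By~\eqref{eq:refl} and the Borel--Cantelli lemma along dyadic times, a.s.\ $\min_{[0,L]}\beta\le-L^{2/5}$ for all large $L$. Also $\log\Upsilon_t\le\min_{s\le t}N_s$, because $\Upsilon$ decreases and $\Theta\ge0$. If $\ell_t$ is large and $\log\Upsilon_t>-\ell_t^{1/3}$, then $\langle N\rangle_t\ge\ell_t$ by~\eqref{eq:bracket}. This gives $\log\Upsilon_t\le N_0-\ell_t^{2/5}$, a contradiction. So $\log\Upsilon_t(x)\le-\ell_t(x)^{1/3}$ for all $t$ close to $\tau_x$.

The Brownian motion $J$ has arbitrarily large zeros. At each of them $x=f_t(iv)$ with $v=Y_t(x)$ and $D_t(v)=\Upsilon_t(x)$. By Fubini's theorem, $\CA$ therefore a.s.\ contains almost every point of $\h\setminus\h_1$. This set has positive area a.s. Indeed, the probability that $\h\setminus\h_T$ has positive area does not depend on $T$, by scaling. It tends to $1$ as $T\to\infty$, because each $\tau_x$ is a.s.\ finite.

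\emph{Step 2. If $S_n\le n^2$ for all large $n$, then $\dim\CA\le p$.} Given $(t,v)$ as in~\eqref{eq:A}, choose $n$ and $k$ with $2^{-n}\le v<2^{1-n}$ and $0\le t-t_{n,k}\le4^{-n}$. By L\'evy's modulus of continuity, Lemma~\ref{lem:dist} applies with $R\le n$ once $n$ is large. So each $x\in\CA$ lies in infinitely many of the balls
\[
B\big(f_{t_{n,k}}(i2^{-n}),\,n^{C_0+1}D_{n,k}\big)\qquad\text{with }D_{n,k}\le e^{-n^{1/4}}.
\]
For $p'>p$, the sum of the $p'$th powers of their radii is at most $\sum_nn^{(C_0+1)p'}e^{-(p'-p)n^{1/4}}S_n$, which is finite. So $\dim\CA\le p$, and this contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n\ge5$ and $y=2^{-n}$, and set $L_{n,k}=n^2D_{n,k}^{-2p}\ge n^2/25$. The driving function $t\mapsto(W_{t_{n,k}+y^2t}-W_{t_{n,k}})/y$ has the law of $W$ and is independent of $\CF_{t_{n,k}}$. Mark its flow with a tilde, and let $E_{n,k}$ and $F_{n,k}$ be its events from Lemma~\ref{lem:trial} with $L=L_{n,k}$. For $z=f_{t_{n,k}}(yz_*)$ we have
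\[
Z_{t_{n,k}+y^2t}(z)=y\widetilde Z_t(z_*),\qquad
\Upsilon_{t_{n,k}+y^2t}(z)=y|f'_{t_{n,k}}(yz_*)|\,\widetilde\Upsilon_t(z_*).
\]
By the distortion theorem, $y|f'_{t_{n,k}}(yz_*)|\ge cD_{n,k}$. So $z$ is $(cD_{n,k},L_{n,k})$-hidden on $E_{n,k}\setminus F_{n,k}$. These points $z$ form a bounded set.

The event $E_{n,k}$ belongs to $\CF_{t_{n,k}+y^2}$, and its conditional probability given $\CF_{t_{n,k}}$ is at least $cD_{n,k}^p/n$. Since $(1-x)e^x\le1$, successive conditioning shows that $\prod_k\exp(cD_{n,k}^p/n)\one_{E_{n,k}^c}$ has expectation at most $1$. Therefore
\[
\p[\,S_n\ge n^2\text{ and no }E_{n,k}\text{ occurs}\,]\le e^{-cn},\qquad
\p[\,\text{some }F_{n,k}\text{ occurs}\,]\le2\cdot4^ne^{-cn^2}.
\]
Both bounds are summable. By Lemma~\ref{lem:count}, for infinitely many $n$ some $E_{n,k}\setminus F_{n,k}$ occurs, and we take $r_n=D_{n,k}$.
\end{proof}

\section{Modulus of continuity of $\SLE_8$}\label{sec:eight}

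By scaling we may take $T=1$. It is enough to consider $\zeta<1/4$.

\begin{proof}[Proof of Theorem~\ref{thm:eight}, upper bound]
Choose $q\in(4,5)$ with $1/q>1/4-\zeta$. For large $n$, let $m_0$ be the largest integer with $e^{qm_0}<n$. By Proposition~\ref{prop:upper}, each $j\ge n$ belongs to $I_m(t)\setminus I_{m-1}(t)$ for some $m>m_0$. So, uniformly in $t\le1$,
\[
\sum_{j\ge n}D_t(e^{-j})\le\sum_{m>m_0}8e^{1-m}\,\#I_m(t)\le C(\log n)^3n^{-1/q}.
\]
By~\eqref{eq:length}, for all small $y$ and all $t\le1$,
\begin{equation}\label{eq:tip}
D_t(y)+\int_0^y|f_t'(iv)|\,dv\le C(\log y^{-1})^{-1/4+\zeta}.
\end{equation}
Thus the continuous functions $t\mapsto f_t(iy)$ converge uniformly on $[0,1]$ as $y\downarrow0$, and by scaling they do so on every compact interval. This proves that the trace $\eta$ exists.

Let $0\le s<t\le1$ with $t-s$ small, and put $y=(t-s)^{1/3}$. Then $|W_t-W_s|\le y$, so Lemma~\ref{lem:dist} gives $|f_t(iy)-f_s(iy)|\le CD_s(y)$. By~\eqref{eq:tip},
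\[
|\eta(t)-\eta(s)|\le|\eta(t)-f_t(iy)|+|f_t(iy)-f_s(iy)|+|f_s(iy)-\eta(s)|\le C(\log y^{-1})^{-1/4+\zeta}.
\]
Increasing $C$ takes care of the remaining pairs $s,t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}, lower bound]
Apply Proposition~\ref{prop:lower} with $p<2$ such that $1/(2p)\le1/4+\zeta$. Let $t_n=\tau_{z_n}\le1$, and let $s_n$ be the time in the definition of a hidden point. By~\eqref{eq:koebe}, we have $\eta(t_n)=z_n$ and $|\eta(s_n)-z_n|\ge cr_n$. Since $0<t_n-s_n\le e^{-L_n}$,
\[
|\eta(t_n)-\eta(s_n)|\Big(\log\frac1{t_n-s_n}\Big)^{1/4+\zeta}\ge cr_nL_n^{1/(2p)}=cn^{1/p}\to\infty.\qedhere
\]
\end{proof}

\section{Regularity results for $\SLE_4$}\label{sec:four}

Let $\eta$ be an $\SLE_4$ in $\h$. We realize the curve in $\D$ as $\psi\circ\eta$, where $\psi(z)=i(z-i)/(z+i)$. The map $\psi$ is Lipschitz on $\overline\h$ and bi-Lipschitz on bounded subsets. By (S1), $\D_L$ is a Jordan domain, so $\varphi$ extends to a homeomorphism of the closures.

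\subsection{Proof of Theorem~\ref{thm:four}, upper bound}

For $s\le t$, let $x_t(s)\le W_t$ be the image under $g_t$ of $\eta(s)$ approached from the left. It is continuous and strictly increasing in $s$. As a function of $t$, it starts from $x_s(s)=W_s$ and solves~\eqref{eq:loewner} for $t>s$.

\begin{lemma}\label{lem:boundary}
Fix $T>0$ and $q>3/2$. Almost surely, for all large $m$ and all $0\le s<t\le T$,
\[
|\eta(t)-\eta(s)|>4e^{-m}\qquad\text{implies}\qquad x_T(t)-x_T(s)\ge\exp(-e^{2qm}).
\]
\end{lemma}

\begin{proof}
Let $\epsilon=e^{-m}$ and $h=\epsilon^{2/\alpha}$, and fix $p\in(3/2,q)$. Define stopping times by $\sigma_0=0$ and
\[
\sigma_{k+1}=\inf\{t>\sigma_k:|\eta(t)-\eta(\sigma_k)|=\epsilon\},\qquad
\sigma_k'=\inf\{t>\sigma_k:W_t-x_t(\sigma_k)=2h\}.
\]
An interval $[s,t]$ as in the statement contains some $[\sigma_k,\sigma_{k+1}]$. It therefore suffices to bound $x_T(\sigma_{k+1})-x_T(\sigma_k)$ from below when $\sigma_{k+1}\le T$.

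For large $m$, every such $k$ satisfies $k\le\epsilon^{-p}$, by (S3). It also satisfies $\sigma_k'<\sigma_{k+1}$. Indeed, on $(\sigma_k,\sigma_k')$ the point $x_t(\sigma_k)$ moves left with speed at least $1/h$ while staying within $2h$ of $W_t$. Since $W$ is bounded on $[0,T]$, this lasts for time at most $Ch$ before $T$. By (S2), however, $\sigma_{k+1}-\sigma_k\ge c\epsilon^{1/\alpha}>Ch$.

From time $\sigma_k'$ on, follow the real points $W_{\sigma_k'}-2h$ and $W_{\sigma_k'}-h$ under the flow. Let $U_t>V_t>0$ be their distances from $W_t$. Since $\kappa=4$,
\[
d\log V_t=\frac{dW_t}{V_t},\qquad
\partial_t\log(U_t-V_t)=-\frac2{U_tV_t}\ge-\frac2{V_t^2}=-\frac12\,\partial_t\langle\log V\rangle_t.
\]
Let $Q_k$ be the quadratic variation accumulated by $\log V$ until $V$ reaches $1/\epsilon$, with $Q_k=0$ if $\sigma_k'=\infty$. By~\eqref{eq:refl},
\[
\p[Q_k>\epsilon^{-2q}]\le\epsilon^q\log\frac1{h\epsilon}\le Cm\epsilon^q.
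\]
This is summable over $k\le\epsilon^{-p}$ and $m$. So a.s.\ $Q_k\le\epsilon^{-2q}$ for all large $m$ and all $k\le\epsilon^{-p}$.

For large $m$ we also have $V_t\le W_t-x_t(0)<1/\epsilon$ up to time $T$. The two points that we follow are images of points on the left side of $\eta([\sigma_k,\sigma_k'])$. Hence
\[
x_T(\sigma_{k+1})-x_T(\sigma_k)\ge U_T-V_T\ge he^{-Q_k/2}\ge\exp(-\epsilon^{-2q}).\qedhere
\]
\end{proof}

We now transfer this to $\varphi$. We may assume that $\zeta<1/3$. Define $q$ by $1/(2q)=1/3-\zeta$, and write $\omega(\delta)=(\log\delta^{-1})^{-1/3+\zeta}$. Lemma~\ref{lem:boundary} says that $g_T^{-1}$ has modulus of continuity $C\omega$ on $[x_T(0),W_T]$.

Let $\Gamma=\partial\D\setminus(B(-i,\xi/2)\cup B(i,\xi/2))$. The map $\varphi$ preserves the left half of $\partial\D$, so by Schwarz reflection it is Lipschitz on the left half of $\Gamma$. Choose $T\in\N$ so large that $\varphi$ maps the right half of $\Gamma$ into $\psi(\eta((0,T)))$. The function $G=g_T\circ\psi^{-1}\circ\varphi$ has real boundary values on a neighborhood of this arc, so it is Lipschitz on the arc, again by reflection. Since $\varphi=\psi\circ g_T^{-1}\circ G$, we conclude that $\varphi$ has modulus of continuity $C\omega$ on $\Gamma$.

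Finally, let $z,w$ be as in the theorem, with $\delta=|z-w|$ small. If $1-|z|\ge\sqrt\delta$, then Cauchy's estimate gives $|\varphi(z)-\varphi(w)|\le C\sqrt\delta$. Otherwise $z$ and $w$ are both within $2\sqrt\delta$ of $z'=z/|z|$. Seen from either of them, $\partial\D\setminus B(z',\delta^{1/4})$ has harmonic measure at most $C\delta^{1/4}$, and the rest of $\partial\D$ lies in $\Gamma$. By the Poisson formula, $\varphi(z)$ and $\varphi(w)$ are both within $C\omega(\delta^{1/4})+C\delta^{1/4}\le C\omega(\delta)$ of $\varphi(z')$. Increasing $C$ takes care of the larger values of $\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:four}, lower bound}

The function $H=Y_1\circ\psi^{-1}$ is positive and harmonic on $\D_L$. For any $p<3/2$, Proposition~\ref{prop:lower} and~\eqref{eq:koebe} give points $w_n=\psi(z_n)\in\D_L$, for infinitely many $n$, with
\begin{equation}\label{eq:wn}
\dist(w_n,\partial\D_L)\ge cr_n,\qquad H(w_n)\le e^{-L_n},\qquad L_n=n^2r_n^{-2p}.
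\end{equation}
Choose $p$ so that $1/(2p)\le1/3+\zeta$, and let $a_n=\varphi^{-1}(w_n)$. Harnack's inequality for $H\circ\varphi$ gives $1-|a_n|\le Ce^{-L_n}$. Since $\varphi(a_n/|a_n|)\in\partial\D_L$, a point $b_n\in\D$ on the same radius and close enough to $\partial\D$ satisfies $|\varphi(a_n)-\varphi(b_n)|\ge cr_n/2$ and $|a_n-b_n|\le Ce^{-L_n}$. As $L_n\to\infty$, we get for large $n$ that
\[
|\varphi(a_n)-\varphi(b_n)|\Big(\log\frac1{|a_n-b_n|}\Big)^{1/3+\zeta}\ge cr_nL_n^{1/(2p)}=cn^{1/p},
\]
which is unbounded.\qed

\subsection{Proof of Theorem~\ref{thm:js}}

Fix $a>2/3$; the theorem is the case $a=1$. Take~\eqref{eq:wn} with $p<3/2$ such that $pa\ge1$. Harnack's inequality gives $|\nabla\log H|\le2/\dist(\cdot,\partial\D_L)$. Hence $\qhd(w,z_0)\ge\frac12\log(H(z_0)/H(w))$ for all $w,z_0\in\D_L$. It also gives $H\le3e^{-L_n}$ on the ball $B(w_n,cr_n/2)$. For large $n$ we therefore have $\qhd(\cdot,z_0)\ge L_n/3$ on this ball, and
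\[
\int_{\D_L}\qhd(w,z_0)^a\,dw\ge cr_n^2L_n^a=cn^{2a}r_n^{2-2pa}\ge cn^{2a}.
\]
Letting $n\to\infty$ shows that the integral is infinite.\qed

\end{document}
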